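\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\eps}{\varepsilon}
\def\1{{\bf 1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Limit laws for $d_k$ in short intervals]{Limit laws for the $k$-fold divisor function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge2$ be fixed and let $h=(\log X)^{\alpha\log\alpha-\alpha+1}$. For $1<\alpha<2k$ we determine the limiting distributions of
\[
\sum_{x<n\le x+h}d_k(n),
\]
where $x$ is chosen at random from $[X,2X]$. They are explicit semistable laws of index $\log\alpha/\log k$. For $\alpha<k$ this gives the size of the sum in a typical interval, and for $\alpha>k$ it gives the exact order of the error in the Matom\"aki--Radziwi{\l\l} theorem for $d_k$. At $\alpha=k$ it refines Sun's Gaussian profile by a secondary term and a limit law for the remainder. For $k=2$ the theorem covers every index in $(0,2)$.
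\end{abstract}
\maketitle

\section{Introduction}

How closely does the sum of an arithmetic function over a short interval follow its long average? For bounded real multiplicative functions, Matom\"aki and Radziwi{\l\l} \cite{MR} proved that the two agree in almost all intervals as soon as the length tends to infinity. The $k$-fold divisor function $d_k$ behaves differently, because its mean comes from rare integers with many prime factors, and a short interval may miss all of them.

We fix an integer $k\ge2$, let $X\to\infty$, and write
\[
L=\log X,\qquad \ell=\log L,\qquad Q(\alpha)=\alpha\log\alpha-\alpha+1,
\]
\[
S_h(x)=\sum_{x<n\le x+h}d_k(n),\qquad M_k(x)=\frac1x\sum_{x<n\le 2x}d_k(n).
\]
Here $h=h(X)$ is a positive integer and $x$ is a uniformly random integer in $[X,2X]$.

Mangerel \cite{Man} showed that $S_h(x)\sim hM_k(x)$ for almost all $x$ if $h/L^{(k-1)^2}\to\infty$. Sun \cite{Sun} located the threshold by restricting the number of prime factors, a device also used in \cite{MRT}. He proved that if $h=L^{Q(k)}\exp(A\sqrt\ell)$ with $A=O(1)$ or $A\to+\infty$, then for almost all $x$
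\begin{equation}\label{sun}
\frac{S_h(x)}{hM_k(x)}=\Phi_{\rm G}\Big(\frac{A}{\sqrt k\log k}\Big)+o(1),
\end{equation}
where $\Phi_{\rm G}$ is the standard Gaussian distribution function. This leaves open the size of $S_h(x)$ below the critical window, and the size of the error inside and above it. We address these questions by finding the limiting distribution of $S_h(x)$.

Define $\alpha_X\ge1$ by $h=L^{Q(\alpha_X)}$, and suppose that $\alpha_X\to\alpha>1$. Put
\[
\delta_j=\frac{\ell^j}{j!\,L},\qquad m=\max\{j:h\delta_j\ge1\},\qquad \tau_X=h\delta_m .
\]
Stirling's formula gives $1\le\tau_X\le\alpha+o(1)$ and
\begin{equation}\label{m}
m=\alpha_X\ell-\frac{\log\ell}{2\log\alpha_X}+O(1).
\end{equation}
After passing to a subsequence we may assume that $\tau_X\to\tau$.

Let $\omega(n)$ be the number of distinct prime factors of $n$, and let $v(n)$ be its squarefull part. The letter $v$ always denotes a squarefull number. We have $d_k(n)=k^{\omega(n)}\rho_{v(n)}$, where $\rho_v=d_k(v)k^{-\omega(v)}$. Set
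\[
g_v(z)=\frac{z^{\omega(v)}}{v\,\Gamma(z)}\prod_p\Big(1-\frac1p\Big)^z\Big(1+\frac{z\1_{p\nmid v}}p\Big),
\qquad \lambda_{j,v}=\tau\alpha^{-j}g_v(\alpha)\quad(j\in\mathbb Z),
\]
and let $\xi_{j,v}$ be independent Poisson variables with means $\lambda_{j,v}$. Finally, let $P_k(\log x)$ be the residue of $\zeta(s)^kx^{s-1}$ at $s=1$.

\begin{theorem}[Limit laws]\label{main}
Suppose that $\alpha_X\to\alpha\in(1,2k)$ and $\tau_X\to\tau$. Then the following limits hold in distribution.
\begin{enumerate}[(i)]
\item If $\alpha<k$, then
\[
\frac{S_h(x)}{k^m}\Longrightarrow\sum_{j,v}k^j\rho_v\,\xi_{j,v}.
\]
\item If $\alpha=k$, then
\[
\frac1{k^m}\Big(S_h(x)-\frac hX\sum_{\substack{X<n\le2X\\ \omega(n)\le m}}d_k(n)\Big)\Longrightarrow\sum_{j,v}k^j\rho_v\,(\xi_{j,v}-\lambda_{j,v}\1_{j\le0}).
\]
\item If $\alpha>k$, then
\[
\frac{S_h(x)-hP_k(\log x)}{k^m}\Longrightarrow\sum_{j,v}k^j\rho_v\,(\xi_{j,v}-\lambda_{j,v}).
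\]
\end{enumerate}
\end{theorem}

Almost surely only finitely many $\xi_{j,v}$ with $j>0$ are non-zero. The sums over $j\le0$ converge in mean in (i), and in mean square in (ii) and (iii). The limits are non-degenerate semistable laws of index $\log\alpha/\log k$. By \eqref{m},
\begin{equation}\label{size}
\frac{k^m}{hL^{k-1}}\asymp L^{-kQ(\alpha_X/k)}\,\ell^{-\log k/(2\log\alpha_X)}.
\end{equation}
For $k<\alpha<2k$ this is therefore the exact order of the relative error in a typical interval. In the critical window we obtain the following refinement of \eqref{sun}.

\begin{corollary}\label{window}
Let $h=L^{Q(k)}\exp(A\sqrt\ell)$ with $A=O(1)$, and put $u=A/(\sqrt k\log k)$. Then
\[
\frac{S_h(x)}{hM_k(x)}=\Phi_{\rm G}(u)-\frac{\Phi_{\rm G}'(u)}{2\sqrt k\log k}\,\frac{\log\ell}{\sqrt\ell}+\frac{Z_X(x)}{\sqrt\ell},
\]
where the random variables $Z_X$ are tight. Each of their limit laws is a non-degenerate affine image of a law in Theorem \ref{main}(ii).
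\end{corollary}

\begin{corollary}\label{below}
If $1\le h\le L^{Q(k)}$, then $S_h(x)=L^{\alpha_X\log k+o(1)}$ for almost all $x$.
\end{corollary}

The same regimes occur for sums of independent random exponentials. See Ben Arous, Bogachev and Molchanov \cite{BBM}, and Kabluchko \cite{Kab} for the lattice case, which produces semistable laws. That model suggests that (iii) holds for all $k<\alpha<k^2$, with a Gaussian limit afterwards. For $k=2$, Theorem \ref{main} thus covers the whole semistable range. We do not prove (iii) for $k\ge3$ and $2k\le\alpha<k^2$, and we prove no Gaussian limit law.

The proof has two ingredients, a variance estimate with square-root cancellation and a Poisson law for the largest terms. Section \ref{outline} describes them and Section \ref{deduction} deduces the main results. They are proved in Sections \ref{secvar} and \ref{secpoisson}.

\section{Proof ingredients and outline}\label{outline}

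An interval of length $h$ contains on average $\lambda_{j,v}+o(1)$ members of the \emph{class}
\[
\mathcal C_{j,v}=\{n:\omega(n)=m+j,\ v(n)=v\}.
\]
We must show that these counts become independent Poisson variables, and that the terms with $\omega(n)\le m-C$ fluctuate by much less than $k^m$ when $C$ is large. Goudout \cite{Gou} proved a law of large numbers for integers with a given number of prime factors, in intervals much longer than their mean spacing. Tenenbaum \cite{TenJoint} gave upper bounds for their correlations. Here we need asymptotics at the mean spacing itself.

\subsection*{The variance}
We evaluate binary correlations with an arbitrary logarithmic saving, after removing integers with too few prime factors in certain bands. The method comes from the divisibility graphs of Tao \cite{Tao}, Helfgott and Radziwi{\l\l} \cite{HR} and Pilatte \cite{Pil}. Its central device is to multiply both integers by many auxiliary primes and then resample some of them. This is due to OpenAI \cite{OAI}, and it was developed in \cite{LWW,Wal,Lic,Hug}. We take the partition by occupied bands, the reduction to a trace and the distinction between fresh and returning primes from Lichtman \cite{Lic}. Our model for the large primes follows Walsh \cite{Wal}.

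The correlation theorems of \cite{Wal,Lic,Hug} are stated for fixed shifts, although Walsh expects his method to be uniform. We need shifts up to a large power of $L$, so we give a complete proof. No result of these preprints is assumed.

\subsection*{The Poisson law}
This requires correlations of every order, which we reduce to the binary one. Multiply the interval by a random integer $D$ with many prime factors, and divide it by all other possible values of $D$ of about the same size. This gives a large family of intervals, and each integer that we count reappears, with some primes exchanged, in many of them.

We reveal a sparse random sample of these integers. Given the sample, the points of one interval behave independently unless the sample predicts their small prime factors. We exclude such a prediction by a sieve bound and a union bound over the possible samples. Conditioning on a sample to remove correlations is a known idea \cite{RT}, and so is the union bound over small samples \cite{KW}.

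\section{Deduction of the main results from the variance estimate and the Poisson law}\label{deduction}

We write $\E_{\mathcal I}$ for the average over the integers of an interval $\mathcal I$.

\begin{lemma}[Local laws]\label{local}
Fix $A$, and let $\mathcal I\subset[X/2,4X]$ have length at least $XL^{-A}$. Let $w(v)$ be $1$, $\rho_v$, $\rho_v^2$ or the indicator of one fixed $v$, and put $g_w=\sum_vw(v)g_v$. Uniformly for $|z|\le A$ and $0\le j\le A\ell$,
\begin{align}
\E_{\mathcal I}\,w(v(n))z^{\omega(n)}&=L^{z-1}\big(g_w(z)+O(1/L)\big),\label{SD}\\
\E_{\mathcal I}\,w(v(n))\1_{\omega(n)=j}&=\delta_j\big(g_w(j/\ell)+O(1/\ell)\big).\label{SS}
\end{align}
For a random member of a fixed class $\mathcal C_{j,v}$ in $\mathcal I$, the events $p\mid n$ for fixed primes $p\nmid v$ are asymptotically independent, with probabilities $\alpha/(p+\alpha)$.
\end{lemma}

\begin{proof}
For \eqref{SD}, take sufficiently many terms of the Selberg--Delange expansion at both ends of $\mathcal I$ and subtract. Selberg's method of extracting coefficients then gives \eqref{SS}; see \cite[Chapters II.5 and II.6]{Ten}. Prescribing $p\mid n$ or $p\nmid n$ replaces the Euler factor $1+z/p$ by $z/p$ or by $1$, which proves the last assertion.
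\end{proof}

In what follows, the range $\omega(n)>A\ell$ with $A$ large is always negligible, by \eqref{SD} and Rankin's trick.

Fix a small $\eta=\eta(k)>0$. A \emph{band} is a set of primes $\{p:i\eta<\log\log p\le(i+1)\eta\}$, with $i\in\mathbb N$, that is contained in $(\exp(L^{1/20}),\exp(L^{9/20})]$. Call $n$ \emph{$K$-typical} if at least $2K$ bands contain exactly one prime factor of $n$, counted with multiplicity.

\begin{lemma}\label{atypical}
For fixed $K$ and $1\le\kappa\le2k$, the sum of $d_\kappa(n)$ over those $n\le4X$ that are not $K$-typical is $O(XL^{0.61\kappa-1})$.
\end{lemma}

\begin{proof}
Write $n=en'$, where $e$ is the part of $n$ composed of primes in the bands. Rankin's trick disposes of $e>X^{1/2}$. For other $e$, Shiu's theorem \cite{Shiu} bounds the sum over $n'$ by $O(XL^{0.6\kappa-1}/e)$. Summing band by band, the sum of $d_\kappa(e)/e$ over atypical $e$ is $\ll\ell^{2K}(1+O(k^2\eta^2))^{\ell/\eta}\ll L^{1/100}$.
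\end{proof}

\begin{proposition}[Variance estimate]\label{variance}
For every $A\ge1$ there are $K$ and $B\ge A$ with the following property. Let $f(n)\in[0,1]$ depend only on $\omega(n)$, $v(n)$ and $X$, and let $f^*$ be its restriction to the $K$-typical integers. Let $\mathcal I\subset[X,3X]$ have length $\asymp XL^{-B}$, and suppose that $\E_{\mathcal I}f(n)\1_{d\mid n}\le\mu/d$ for all $d\le L^B$. Then, for $h\le L^A$,
\[
\E_{x\in\mathcal I}\Big|\sum_{x<n\le x+h}f^*(n)-h\,\E_{\mathcal I}f^*\Big|^2=h\,\E_{\mathcal I}(f^*)^2+O(h\mu^2\ell^4+L^{-A}).
\]
\end{proposition}

\begin{proposition}[Poisson law]\label{poisson}
Under the hypotheses of Theorem \ref{main}, any finite collection of the counts $\#(\mathcal C_{j,v}\cap(x,x+h])$ converges in distribution to the corresponding collection of the $\xi_{j,v}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{variance} and \ref{poisson}]
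Fix a large integer $C$. Write $S_h=S^++S^-$, where $S^-$ consists of the terms with $\omega(n)\le m-C$. Since $\delta_{j-1}/\delta_j=j/\ell$, Lemma \ref{local} shows that the expected number of terms in $S^+$ tends to $\sum_{j>-C}\sum_v\lambda_{j,v}<\infty$. Proposition \ref{poisson} therefore gives
\begin{equation}\label{plus}
k^{-m}S^+\Longrightarrow\sum_{j>-C}\sum_vk^j\rho_v\xi_{j,v}.
\end{equation}
If $\alpha<k$, then $k^{-m}\E S^-\ll(\alpha/k)^C$ by \eqref{SS}. Letting $C\to\infty$ proves (i).

Let $\alpha\ge k$. We apply Proposition \ref{variance} to
\[
f(n)=L^{-A_0}d_k(n)\1_{\omega(n)\le m-C}\1_{d_k(n)\le L^{A_0}},
\]
with $A_0$ large and $A$ much larger, after cutting $[X,2X]$ into intervals $\mathcal I$. The terms with $d_k(n)>L^{A_0}$ contribute $O(hL^{k^2-A_0})$ to $\E S^-$. The atypical terms contribute $O(hL^{k-1-0.39k})$. Both amounts are $o(k^m)$ by \eqref{size}, because $Q(\alpha/k)<Q(2)<0.39$.

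By Shiu's theorem we may take $\mu=L^{k-1-A_0+o(1)}$. We have $Q(\alpha)+2k-2<2\alpha\log k$, since the difference equals $Q(k)>0$ at $\alpha=k$ and increases up to $\alpha=k^2$. So, after multiplication by $L^{2A_0}$, the error term of Proposition \ref{variance} is $o(k^{2m})$. By \eqref{SS} the main term is
\[
\ll h\sum_{j\le m-C}k^{2j}\delta_j\ll k^{2m}(\alpha/k^2)^C.
\]
Hence, if $\mathcal I$ is the interval containing $x$, the quantity $k^{-m}(S^--h\E_{\mathcal I}d_k\1_{\omega\le m-C})$ tends to $0$ in probability when $X\to\infty$ and then $C\to\infty$.

It remains to identify the centring. If $\alpha=k$, then \eqref{SD} on the circle $|z|=k$ shows that $\E_{\mathcal I}d_k\1_{\omega\le m}$ differs from the average over $(X,2X]$ by $O(\ell L^{k-2})=o(k^m/h)$. Also
\[
hk^{-m}\E_{\mathcal I}d_k\1_{m-C<\omega\le m}\to\sum_{-C<j\le0}\sum_vk^j\rho_v\lambda_{j,v}.
\]
If $\alpha>k$, this limit holds without the restrictions $\omega\le m$ and $j\le0$, and $\E_{\mathcal I}d_k=P_k(\log x)+O(L^{k-B})$. Together with \eqref{plus}, this proves (ii) and (iii).
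\end{proof}

\begin{proof}[Proof of Corollary \ref{window}]
By \eqref{m} we have $m=k\ell+u\sqrt{k\ell}-\log\ell/(2\log k)+O(1)$, and $k^m\asymp hL^{k-1}/\sqrt\ell$. The function $g_w$ with $w(v)=\rho_v$ is entire and satisfies $g_w(k)=1/\Gamma(k)$. Moreover $k^j\delta_jL^{1-k}$ is the probability that a Poisson variable of mean $k\ell$ equals $j$. So \eqref{SS} and the Berry--Esseen theorem give
\[
\frac1X\sum_{\substack{X<n\le2X\\ \omega(n)\le m}}d_k(n)=\frac{L^{k-1}}{\Gamma(k)}\Big(\Phi_{\rm G}\Big(\frac{m-k\ell}{\sqrt{k\ell}}\Big)+O(\ell^{-1/2})\Big).
\]
Expand $\Phi_{\rm G}$ at $u$, use $M_k(x)=L^{k-1}/\Gamma(k)+O(L^{k-2})$, and apply Theorem \ref{main}(ii) along subsequences.
\end{proof}

\begin{proof}[Proof of Corollary \ref{below}]
We may assume that $\alpha_X\to\alpha\in[1,k]$. For $1<\alpha<k$ the claim follows from Theorem \ref{main}(i), whose limit is almost surely positive and finite. Monotonicity in $h$ then gives the upper bound at $\alpha=1$ and the lower bound at $\alpha=k$. The other two bounds follow from the Hardy--Ramanujan theorem and from Markov's inequality.
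\end{proof}

\section{Proof of the variance estimate}\label{secvar}

In this section \emph{negligible} means $O_C(L^{-C})$ for every $C$. We write $e(t)=e^{2\pi it}$ and $P_0=\exp(L^{1/20})$. Cut each band into sets $I$, each consisting of the primes in an interval $(P_I,P_I']$ with $2\le P_I'/P_I\le4$. Put
\[
V_I=\sum_{p\in I}\frac1p\gg L^{-1/2},\qquad H_I=\lfloor P_I\exp(-L^{1/100})\rfloor.
\]
For a set $T$ of bands, let $\mathcal A_T$ be the set of products of one prime from each band of $T$. A function $f$ is \emph{$T$-marked} if $f=\1_{\mathcal A_T}*\beta$, where $\beta$ is supported on integers with no prime factor in these bands. It is \emph{balanced} if, for every fixed $C$, all $I$, all $q\le L^C$ and all integers $b$,
\begin{equation}\label{bal}
\sum_n\frac1n\Big|\frac1{H_I}\sum_{1\le t\le H_I}(\1_I*f)(n+t)e(bt/q)\Big|^2\ll_C\exp(-L^{1/200}).
\end{equation}

\begin{lemma}[Correlation estimate]\label{corr}
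For every $A\ge1$ there is $K$ with the following property. Let $T,T'$ be disjoint sets of $K$ bands. Let $f_1,f_2$ take values in $[-1,1]$ and be supported on $[X^{9/10},X^{11/10}]$. Suppose that $f_1$ is $T$-marked and balanced, and that $f_2$ is $T'$-marked. Then
\[
\sum_{n\in\mathcal I}f_1(n)f_2(n+\nu)\ll XL^{-A}
\]
for all intervals $\mathcal I\subset[X/2,4X]$ and all $0<|\nu|\le L^A$.
\end{lemma}

\subsection{The dilation graph}
By Perron's formula, Lemma \ref{corr} follows if
\begin{equation}\label{target}
\Sigma:=\sum_nf_1(n)f_2(n+\nu)n^{-1/2+iy}(n+\nu)^{-1/2}\ll L^{-A-2}\qquad(|y|\le X^{1/2}).
\end{equation}
Let $J=\lfloor L^{1/1000}\rfloor$, $R=\lfloor L^{1/2}\rfloor$ and $Q_0=L^{B_0}$, where $B_0$ and $K$ are large in terms of $A$. Give each band of $T\cup T'$ exactly $J$ \emph{slots}. A tuple $\mathbf p=(p_s)$ assigns to each slot $s$ a prime of its band. We write $D=\prod_sp_s$ and $D_s=D/p_s$, and we let $I(s)$ be the set $I$ containing $p_s$. Let $\mathcal X$ be the set of pairs $(\mathbf p,N)$ with distinct $p_s$ and $N\in D\mathbb Z$. Functions on $\mathcal X$ are extended by zero. We use three kinds of operator on $\ell^2(\mathcal X)$.

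The first is the shift $\mathcal Su(\mathbf p,N)=D^{-iy}u(\mathbf p,N-\nu D)$.

For the second, call a product $E$ of $J+1$ distinct primes from each band of $T$ \emph{good} if, for every prime $q$ in a band of $T'$, no class modulo $q$ contains more than $2^K$ divisors $a\in\mathcal A_T$ of $E$. If the primes of $T$ dividing $N$ have a good product, let $\Pi_Tu(\mathbf p,N)$ be the average of $u(\mathbf p',N)$ over all $(\mathbf p',N)\in\mathcal X$ such that $\mathbf p'$ agrees with $\mathbf p$ in the slots of $T'$. Otherwise let it be $0$. This is an orthogonal projection. Define $\Pi_{T'}$ symmetrically.

Most $E$ are good. Indeed, if $E$ is bad, there are $a_1\equiv a_2\equiv a_3\pmod q$ that use three different primes of one band. Fix all primes of $E$ except the third of these. There are at most $L$ choices for $q\mid a_1-a_2$, and each confines the remaining prime to one class. So, if the primes are chosen independently with weights $1/p$, then $E$ is squarefree and good with probability $1-O(L^{O(1)}/P_0)$.

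For the third, sum over the reduced fractions $b/q$ modulo $1$ with $q\le Q_0$, and put
\[
\psi_I(\theta)=\sum_{b/q}\Big|\frac1{H_I}\sum_{1\le t\le H_I}e(t(\theta-b/q))\Big|^2=\sum_{|t|<H_I}\widehat\psi_I(t)e(t\theta).
\]
Then $|\widehat\psi_I|\le Q_0^2/H_I$ and $0\le\psi_I\le2$. Also
\begin{equation}\label{psione}
\psi_I(\theta)-1\text{ is negligible if }\|q\theta\|\le\exp(L^{1/200})/P_I\text{ for some }q\le Q_0.
\end{equation}
For a slot $s$ of $T$ define the self-adjoint operator
\[
\mathcal R_su(\mathbf p,N)=\frac1{V_I}\sum_t\widehat\psi_I(t)\sum_{p'\in I}u(\mathbf p',N+tD_s),\qquad I=I(s),
\]
where $\mathbf p'$ is $\mathbf p$ with $p_s$ replaced by $p'$. Finally, taking the slots of $T$ in a fixed order, let
\[
\Phi=\prod_s(1-\mathcal R_s),\qquad \mathcal K=\Pi_{T'}\mathcal S\Phi\Pi_T.
\]

\subsection{The periodic model}
Let $\mathfrak q$ be the product of all primes in the bands of $T\cup T'$. Let $\mathcal G$ be the space of functions $w(\mathbf p,n)$, where $n\in\mathbb Z/\mathfrak q\mathbb Z$ and $\mathbf p$ may have repeated entries, with
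\[
\|w\|^2=\sum_{\mathbf p}\frac1D\E_n|w(\mathbf p,n)|^2.
\]
Let $\mathcal H\subset\mathcal G$ consist of those $w$ that vanish on tuples with a repetition and do not depend on $n\bmod q$ for primes $q\mid D$. Restriction to $D\mid n$ identifies $\mathcal H$ with the $\mathfrak q$-periodic functions on $\mathcal X$. For $\theta\in\mathbb R$, our operators act on the functions $e(\theta N)w(\mathbf p,N)$, and hence on $\mathcal H$. We keep their names, but write $\mathcal K_\theta$ for $\mathcal K$.

A \emph{box} is a set $\{\mathbf p\}\times\prod_{q\mid\mathfrak q}A_q$ with $A_q\subset\mathbb Z/q\mathbb Z$. Call $w\in\mathcal G$ \emph{tame} if it is a linear combination of indicators of boxes whose coefficients have absolute sum $e^{O(L)}$. One application of $\mathcal K_\theta$ or $\mathcal K_\theta^*$ multiplies this sum by $\exp(O(JL^{9/20}))$. So $2R$ applications preserve tameness.

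\begin{lemma}\label{model}
For tame $w,w'\in\mathcal H$ and all $\theta$,
\[
|\langle\mathcal K_\theta w,w'\rangle|\le L^{-A-3}\|w\|\|w'\|+e^{-2L}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf E_s$ be the orthogonal projection of $\mathcal G$ that averages $p_s$ over $I(s)$ with weights $1/p$. Let
\[
\Psi_sw(\mathbf p,n)=\sum_t\widehat\psi_{I(s)}(t)e(\theta tD_s)w(\mathbf p,n+tD_s).
\]
These two operators commute, and $1-\Psi_s\mathsf E_s$ is a contraction. The shift $\mathcal S$ extends to a unitary operator on $\mathcal G$. All vectors constructed below are tame.

\emph{Step 1: preliminary inequalities.}
For a prime $q\mid\mathfrak q$, let $\Delta_qw$ be $w$ minus its average over $n\bmod q$. Decompose $w=\sum_Sw_S$ orthogonally, where $\Delta_qw_S=\1_{q\in S}w_S$. For a box in which $A_q$ has density $\mu_q$, we have $\sum_S2^{|S|}\|w_S\|^2\le\prod_q(2\mu_q-\mu_q^2)\le1$. For tame $w$ this sum is therefore $e^{O(L)}$, and so
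\begin{equation}\label{infl}
\sum_q\|\Delta_qw\|^2=\sum_S|S|\|w_S\|^2\le L^2\|w\|^2+e^{-L^2/2}.
\end{equation}
The last term contributes less than $e^{-2L}$ in total, and we omit it from now on.

Call $\zeta=\sum_q(\1_{q\mid n}-1/q)\zeta_q$ \emph{pinned} if each $\zeta_q$ is independent of $n\bmod q$. Put $|\zeta|_*^2=\sum_q\|\zeta_q\|^2/q$. The $q$th term of $\zeta$ is $\Delta_q(\1_{q\mid n}\zeta_q)$, so
\begin{equation}\label{pin}
|\langle\zeta,w\rangle|\le|\zeta|_*\Big(\sum_q\|\1_{q\mid n}\Delta_qw\|^2\Big)^{1/2}.
\end{equation}
Pairs $(q,\mathbf p)$ with $\zeta_q(\mathbf p,\cdot)=0$ may be left out on the right. Taking $w=\zeta$ gives $\|\zeta\|\le L|\zeta|_*$.

Fix $\mathbf p$ and $q\nmid D_s$. The shifts $tD_s$ meet each class modulo $q$ at most $2H_I/q+1$ times. Cauchy's inequality in $t$ therefore gives
\begin{equation}\label{flat}
\E_n|\1_{q\mid n}\Delta_q\Psi_sw|^2\le P_0^{-1/2}\,\E_n|\Delta_qw|^2,
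\end{equation}
and the same holds with $\mathcal S\Psi_s$ in place of $\Psi_s$. Suppose that $\zeta_q=0$ whenever $q\mid D_s$. Then \eqref{infl}--\eqref{flat} yield
\begin{equation}\label{flat2}
|\langle\zeta,\mathcal S\Psi_sw\rangle|\le LP_0^{-1/4}|\zeta|_*\|w\|,\qquad \|\Psi_s\zeta\|\le LP_0^{-1/4}|\zeta|_*.
\end{equation}
For the second bound we used $\|\Psi_s\zeta\|^2=\langle\zeta,\Psi_s\Psi_s\zeta\rangle$.

\emph{Step 2: the operators $\mathcal R_s$.}
For $w\in\mathcal H$ put
\[
w_0(\mathbf p,n)=V_{I(s)}^{-1}\sum_{p'\in I(s)}\1_{p'\mid n}w(\mathbf p',n).
\]
Then $\zeta=w_0-\mathsf E_sw$ is pinned, with $|\zeta|_*\le L\|w\|$, and \eqref{flat2} applies to it. In particular $\|w_0\|\ll L^2\|w\|$. The function $\mathcal R_sw$ arises from $\Psi_sw_0$ by setting $n\equiv0\pmod{p_s}$ and deleting the tuples with $p_s\mid D_s$. The squared norm of this change is
\[
\ll\sum_{\mathbf p}\frac1D\E_n\Big(p_s|\1_{p_s\mid n}\Delta_{p_s}\Psi_sw_0|^2+|\Delta_{p_s}\Psi_sw_0|^2+\1_{p_s\mid D_s}|\Psi_sw_0|^2\Big).
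\]
Since $w_0$ depends on $p_s$ only through $I(s)$, this is $\ll L^3P_0^{-1/2}\|w_0\|^2$ by \eqref{infl} and \eqref{flat}. Thus $\|\mathcal R_sw-\Psi_s\mathsf E_sw\|$ is a negligible multiple of $\|w\|$. Replacing one factor at a time, we may replace $\Phi$ by
\[
\Phi_1=\prod_s(1-\Psi_s\mathsf E_s).
\]

\emph{Step 3: returning primes.}
Put $u=\Pi_Tw$ and $u'=\Pi_{T'}w'$. For $a=q_1\cdots q_K\in\mathcal A_T$ coprime to $D$, let $u_a$ be $u$ with $n$ set equal to $0$ modulo $a$. For other $a$ put $u_a=0$. On the support of $u$ exactly one $a$ coprime to $D$ divides $n$, so
\[
u=\sum_a\1_{a\mid n}u_a,\qquad \|u\|^2=\sum_a\|u_a\|^2/a.
\]
Define $Vu=\sum_au_a/a$. Then $\|Vu\|\ll\|u\|$, and the same bound holds for every function with this support property. Replacing $\1_{q_g\mid n}$ by $1/q_g$ for $g=1,\dots,K$ in turn shows that $\zeta=u-Vu$ is pinned. For $q$ in the $g$th band its component is
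\[
\zeta_q=\sum_{a:\,q_g=q}\frac{\1_{q_{g+1}\cdots q_K\mid n}}{q_1\cdots q_{g-1}}\,u_a.
\]
Terms with different $q_{g+1}\cdots q_K$ have disjoint supports, so $|\zeta|_*\ll\|u\|$. Define $Vu'$ and $\zeta'=u'-Vu'$ in the same way, using $T'$.

Let $q\nmid D$ be a prime of $T'$. Viewed on $\mathcal X$, the function $\Delta_qu$ does not change when the slots of $T$ are refilled from the good product $E$ dividing $n$. These slots have product $E/a$, where $a$ takes $(J+1)^K$ values equally often. The congruence $n\equiv-\nu D\pmod q$ determines $a$ modulo $q$, so it holds for at most $2^K$ of them. With \eqref{infl} this gives
\begin{equation}\label{return}
\sum_{q\text{ in }T'}\|\1_{q\mid n}\Delta_q\mathcal Su\|^2\ll L^2J^{-K}\|u\|^2.
\end{equation}
The same bound holds with $Vu$ on the left, because $V$ commutes with $\1_{n\equiv-\nu D\,(q)}\Delta_q$. Symmetrically, it holds for $\mathcal S^*u'$ and the primes of $T$.

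The operator $\Phi_1-1$ telescopes into $KJ$ terms, each a contraction applied after some $\Psi_s\mathsf E_s$. As $\mathsf E_s\zeta$ is pinned, \eqref{flat2} allows us to replace $\Phi_1\zeta$ by $\zeta$. Telescoping from the other side, \eqref{flat2} also allows us to delete $\Phi_1$ from $\langle\mathcal S\Phi_1Vu,\zeta'\rangle$. Now \eqref{pin} and \eqref{return} give
\begin{equation}\label{step3}
\langle\mathcal S\Phi_1u,u'\rangle=\langle\mathcal S\Phi_1Vu,Vu'\rangle+O(LJ^{-K/2}\|u\|\|u'\|).
\end{equation}

\emph{Step 4: fresh primes.}
Let $\Phi_0$ and $\Phi_0'$ be the products of $1-\mathsf E_s$ over the slots of $T$ and of $T'$ respectively. Regard $a$ as filling one extra slot in each band of $T$. Then $u_a$ is symmetric in the $J+1$ slots of each such band. Apply $\mathsf E_s$ in one slot of each band and $1-\mathsf E_s$ in the others. This gives $(J+1)^K$ orthogonal vectors of equal norm. Taking the distinguished slots to be the extra ones, we obtain
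\begin{equation}\label{damp}
\|\Phi_0Vu\|\ll J^{-K/2}\|u\|,\qquad\text{and likewise}\qquad\|\Phi_0'Vu'\|\ll J^{-K/2}\|u'\|.
\end{equation}

It remains to prove that, for all $U,U'\in\mathcal G$,
\begin{equation}\label{ideal}
|\langle\mathcal S\Phi_1U,U'\rangle|\ll J\|\Phi_0U\|\|U'\|+\|U\|\|\Phi_0'U'\|+L^{-A-4}\|U\|\|U'\|.
\end{equation}
Indeed, \eqref{step3}--\eqref{ideal} give the lemma when $K$ is large. Expand in additive characters of $n$ and absorb the character into $\theta$. We may then assume that $U,U'$ depend only on $\mathbf p$. Now $\mathcal S$ multiplies by $D^{-iy}e(-\nu\theta D)$, and $\Psi_s$ multiplies by $\psi_{I(s)}(\theta D_s)$. We may also fix all the sets $I(s)$, and we write $P_s=P_{I(s)}$. By telescoping,
\[
U'=\Phi_0'U'+\sum_{s'}\mathsf E_{s'}U'_{s'},\qquad \Phi_1U=\Phi_0U+\sum_s\mathsf E_sU_s,
\]
where $s'$ and $s$ run over the slots of $T'$ and $T$, and $\|U'_{s'}\|\le\|U'\|$, $\|U_s\|\le3\|U\|$. Fix $s'$. For $0\le j\le KJ$ let
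\[
\mathcal M_j=\{\mathbf p:\|q\theta D_{s'}\|\le4^jQ_0/P_{s'}\text{ for some integer }1\le q\le Q_0\}.
\]
Then \eqref{ideal} follows from the two claims
\begin{equation}\label{claims}
\|\1_{\mathcal M_0^c}\mathsf E_{s'}\mathcal S\mathsf E_s\|\le L^{-A-5},\qquad \|\1_{\mathcal M_0}(\Phi_1-\Phi_0)\|\text{ is negligible}.
\end{equation}

Put $\beta=\theta D/(p_sp_{s'})$. For the first claim, fix all slots except $s$ and $s'$. We must bound a bilinear form with kernel $e(-\nu\beta p_sp_{s'})$. If $|\nu\beta-b/q|\le q^{-2}$ and $(b,q)=1$, then Vinogradov's bilinear estimate \cite[Chapter 13]{IK} bounds its norm by
\[
O\Big(L^2\Big(\frac1q+\frac1{P_0}+\frac q{P_sP_{s'}}\Big)^{1/2}\Big).
\]
By Dirichlet's theorem, either this is at most $L^{-A-5}$, or $\|q\nu\beta\|\le L^{O_A(1)}/(P_sP_{s'})$ for some $q\le L^{O_A(1)}$. In the second case all the tuples concerned lie in $\mathcal M_0$, provided that $B_0$ is large.

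For the second claim, fix all slots except $s$, and put $\epsilon=4^jQ_0/P_{s'}$ and $\delta=\exp(-L^{1/100})$. Suppose first that, for each $q\le Q_0$, fewer than $\delta P_s$ primes $p\in I(s)$ satisfy $\|q\beta p\|\le\epsilon$. Then $\1_{\mathcal M_j}\mathsf E_s$ has negligible norm on this line.

Otherwise Vinogradov's lemma \cite[Lemma 3.2]{GT} gives $q\beta=b/q'+\beta'$ for some such $q$, with $q'\ll\delta^{-O(1)}$ and $|\beta'|\ll\epsilon\delta^{-O(1)}/P_s$. Take one prime $p\in I(s)$ with $\|q\beta p\|\le\epsilon$. Then $\|bp/q'\|<1/q'$ and $p>q'$, so $q'\mid b$. It follows that $\|q\beta\|\le\epsilon/P_s$. Hence the whole line lies in $\mathcal M_{j+1}$, and $\|q\theta D_s\|\le4^{j+1}Q_0/P_s$, so that \eqref{psione} applies.

In either case, both $\1_{\mathcal M_j}(1-\Psi_s\mathsf E_s)$ and $\1_{\mathcal M_j}(1-\mathsf E_s)$ differ negligibly from $\1_{\mathcal M_j}(1-\mathsf E_s)\1_{\mathcal M_{j+1}}$. Applying this to the $KJ$ factors in turn proves \eqref{claims}.
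\end{proof}

\subsection{Return to the integers}

\begin{proof}[Proof of Lemma \ref{corr}]
Let $\mathcal V=\sum_{\mathbf p}1/D=e^{O(J)}$. Put $u_1(\mathbf p,N)=f_1(N/D)N^{-1/2+iy}$ if the part of $N$ in the bands of $T$ is squarefree and good, and put $u_1=0$ otherwise. Define $u_2$ in the same way from $f_2(N/D)N^{-1/2}$ and $T'$. Since the $f_i$ are marked, $\Pi_Tu_1=u_1$ and $\Pi_{T'}u_2=u_2$. Also $\|u_i\|^2\ll\mathcal VL$. The discarded pairs $(\mathbf p,N)$, including those with repeated primes, carry squared norm $O(\mathcal VP_0^{-1/2})$. Hence
\[
\langle\mathcal Su_1,u_2\rangle=\mathcal V\big(\Sigma+O(P_0^{-1/5})\big).
\]

By Schur's test, $\mathcal R_s$ has norm $L^{O(1)}$ in the range $X^{1/2}\le N\le X^2$, because such $N$ have at most $L$ distinct prime factors. Apart from the discarded pairs,
\[
\mathcal R_su_1(\mathbf p,N)=\frac{D_s^{-1/2+iy}}{V_I}\sum_t\widehat\psi_I(t)F(N/D_s+t),\qquad F(n)=n^{-1/2+iy}(\1_I*f_1)(n).
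\]
Convolution with $\widehat\psi_I$ is a sum of at most $Q_0^2$ operators $W^*W$, where $W$ is a twisted average as in \eqref{bal}. The factor $n^{-1/2+iy}$ changes by a proportion $O(X^{-1/3})$ over such an average. Thus $\|\mathcal R_su_1\|^2\ll\mathcal VL^{O(1)}\exp(-L^{1/200})$. It follows that
\[
\|\Phi u_1-u_1\|\le L^{O(J)}\max_s\|\mathcal R_su_1\|
\]
is a negligible multiple of $\mathcal V^{1/2}$. So \eqref{target} follows if $\|\mathcal Ku_1\|^2\ll\epsilon^2\mathcal VL$, where now $\epsilon=L^{-A-3}$.

Let $\mathcal B=(\mathcal K^*\mathcal K)^R$. Let $b(N)$ be the sum over $\mathbf p$ of its diagonal entries at $(\mathbf p,N)$. The operator $\mathcal B$ is positive, and each row has at most $e^R$ non-zero entries. Therefore
\[
\langle\mathcal Bu_1,u_1\rangle\le e^R\sum_{X^{9/10}\le N\le X^{3/2}}\frac{b(N)}N.
\]
By Jensen's inequality, $\|\mathcal Ku_1\|^2\le\|u_1\|^{2-2/R}\langle\mathcal Bu_1,u_1\rangle^{1/R}$. It thus suffices to show that $b(N)$ has mean $O(e^R\epsilon^{2R})$ on each dyadic interval in this range.

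Let $\1_{\mathbf p}\in\mathcal H$ be the indicator of the tuple $\mathbf p$. Over a full period, the mean of $b(N)$ is
\[
\sum_{\mathbf p}\int_0^1\langle(\mathcal K_\theta^*\mathcal K_\theta)^R\1_{\mathbf p},\1_{\mathbf p}\rangle\,d\theta.
\]
Lemma \ref{model} implies $\|\mathcal K_\theta w\|,\|\mathcal K_\theta^*w\|\le\epsilon\|w\|+e^{-L}$ for tame $w$. Applying this $2R$ times bounds the last display by $e^R\epsilon^{2R}$.

To compare the two means, expand $b(N)$ as a sum over closed paths. A path specifies all tuples and shifts, and the good product used by each projection. There are $\exp(O(RJL^{9/20}))=X^{o(1)}$ paths. Each imposes congruences on $N$ to a modulus $X^{o(1)}$. It also excludes at most $4R$ classes modulo every other prime $q\mid\mathfrak q$.

Apply Bonferroni's inequalities of order $R'=\lfloor L^{0.53}\rfloor$ to these exclusions. All moduli remain $X^{o(1)}$, and $\sum_{q\mid\mathfrak q}4R/q\ll R$. So the densities of a path on the dyadic interval and on a full period differ by $O(X^{-1/2})$, plus $O(e^{-R'})$ times the density of its congruences. For each $N$ in our range, the paths whose congruences hold have total absolute weight $L^{O(RJ)}$, again because the integers involved have at most $L$ distinct prime factors. The two means therefore differ by $O(e^{-R'/2})=O(\epsilon^{2R})$.
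\end{proof}

\subsection{A model for the large primes}
Let $z=\exp(L^{9/10})$. Let $b_1$ be the indicator of the primes above $z$, and put $b_j=b_1^{*j}/j!$ and $b=\sum_{j\ge1}b_j$. Only $j\le2L^{1/10}$ will occur. On squarefree integers, $b$ is the indicator of the $z$-rough numbers greater than $1$, and $b_j$ selects those with $j$ prime factors.

Let $\varrho_j(r)\,dr$ be $1/j!$ times the $j$-fold multiplicative convolution of $\1_{r>z}\,dr/\log r$. Put
\[
\pi_j=\varrho_j\Big/\sum_i\varrho_i,\qquad b_j^\flat=(b_j-\pi_jb)\1_{[X^{9/10},4X]}.
\]
On this range each $\varrho_j$ is Lipschitz in $\log r$ with constant $O(1)$, and $\varrho_1\gg1/L$. So $\pi_j$ is Lipschitz in $\log r$ with constant $O(L^3)$.

\begin{lemma}\label{balanced}
If $|F|\le1$ and $F$ is supported on $z$-smooth integers up to $X^{1/15}$, then $F*b_j^\flat$ is balanced. Also, the sum of $b_j^\flat(r)/r$ over any interval is $O(\exp(-L^{1/6}))$.
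\end{lemma}

\begin{proof}
Let $\chi$ be a character of modulus $q\le L^C$. For an interval $\mathcal J\subset[1,X^2]$ put
\[
\mathcal E_j(t)=\sum_{r\in\mathcal J}\frac{b_j(r)\chi(r)}{r^{1+it}}-\1_{\chi=\chi_0}\int_{\mathcal J}\frac{\varrho_j(r)}{r^{1+it}}\,dr.
\]
The Vinogradov--Korobov zero-free region and Siegel's theorem give $\mathcal E_1(t)\ll\exp(-L^{1/5})$ for $|t|\le X^3$. Replacing one prime at a time by its density, we get
\begin{equation}\label{pointwise}
\mathcal E_j(t)\ll L\exp(-L^{1/5})\qquad(|t|\le X^3).
\end{equation}
The densities cancel in $b_j^\flat$, so partial summation gives the second assertion.

Let $\mathcal U\subset[-X^2,X^2]$ be covered by $X^{o(1)}$ unit intervals, and let $\mathcal J$ lie in a dyadic part of $[X^{9/10},4X]$. We claim that
\begin{equation}\label{sparse}
\int_{\mathcal U}|\mathcal E_j(t)|^2dt\ll\exp(-L^{1/20}).
\end{equation}
For $M\ge X^{1/3}$ and $|t|\le X^3$, van der Corput's estimates bound the sum of $n^{it}$ over a subinterval of $(M,2M]$ by $O(M/(1+|t|)+MX^{-c})$, with an absolute $c>0$. The same holds in each class modulo $q$. By duality we obtain the Hal\'asz--Montgomery inequality
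\begin{equation}\label{HM}
\int_{\mathcal U}\Big|\sum_{M<n\le2M}\frac{a_n}{n^{1+it}}\Big|^2dt\ll\frac LM\sum_{M<n\le2M}|a_n|^2.
\end{equation}

For $j\ge2$ write $b_j=(b_1*b_{j-1})/j$ and split both factors dyadically. Remove the condition $r\in\mathcal J$ by Perron's formula, which translates $\mathcal U$ and costs a factor $L^{O(1)}$. The error for a product is the error of the shorter factor times the longer sum, plus the integral for the shorter factor times the error of the longer one. Bound the errors by \eqref{pointwise}, the longer sum by \eqref{HM}, and the integral by Plancherel's theorem. This proves \eqref{sparse} for $j\ge2$.

For $j=1$ it now suffices to treat $\sum_j\mathcal E_j$. Let $b^+$ be an upper bound sieve of level $X^{1/3}$ for the $z$-rough numbers. By the fundamental lemma \cite[Lemma 6.3]{IK} and Cauchy's inequality, $b^+-b$ has mean square $O(\exp(-L^{1/11}))$. So \eqref{HM} disposes of this difference. The sum with $b^+$ and the integral are both $O(L^{O(1)}/|t|+X^{-c/2})$, which suffices for $|t|>\exp(L^{1/10})$. For smaller $t$ use \eqref{pointwise}. This proves \eqref{sparse}. By partial summation, the same bound holds up to $L^{O(1)}$ for the Dirichlet polynomial of $b_j^\flat\chi$ on $\mathcal J$.

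We turn to \eqref{bal}. The variable is $pdr$, where $p\in I$, $d$ is $z$-smooth and $r$ is $z$-rough. Since $(pr,q)=1$, we may expand the additive character in the characters $\chi(pr)$. Restrict $d$ and $r$ to dyadic ranges with $dr\asymp M$. These steps cost $L^{O(1)}$. Let $G(s)$ be the resulting product of three Dirichlet polynomials, and let $T_0=MP_I/H_I$. By the Parseval argument of \cite[Lemma 14]{MR}, it is enough to bound
\[
\max_{T_1\ge T_0}\frac{T_0}{T_1}\int_{-T_1}^{T_1}|G(1+it)|^2dt.
\]
Put $W=\exp(L^{1/100})$, so that $T_0\asymp MW$. For $T_1\ge WT_0$ the mean value theorem gives $O(L^2/W)$. For smaller $T_1$, let $\mathcal U$ be the set on which $|\sum_{p\in I}\chi(p)p^{-1-it}|\ge W^{-2}$. Outside $\mathcal U$, the mean value theorem for the other two factors gives $O(W^{-2})$. By \cite[Lemma 8]{MR}, the set $\mathcal U$ is covered by
\[
\ll W^4\exp\big(O(L(\log W+\ell)/\log P_I)\big)=X^{o(1)}
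\]
unit intervals. On $\mathcal U$ we use \eqref{sparse} and bound the sums over $p$ and $d$ trivially.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variance}]
Choose $B$ large in terms of $A$, and take $K$ from Lemma \ref{corr} with exponent $3A+B+1$. Split $f^*$ according to the first $2K$ bands that contain exactly one prime factor of $n$. Each of the $O(\ell^{2K})$ pieces is marked for every subset of its $2K$ bands, because exchanging such a prime within its band preserves $\omega(n)$ and $v(n)$.

Write $n=dr$, where $d$ is $z$-smooth and $r$ is $z$-rough. We discard those $n$ for which $d$, divided by the $2K$ marked primes, exceeds $X^{1/20}$. These integers, and those with $r$ not squarefree, have negligible density. Up to a negligible error in mean, each piece is then $\sum_jF_j*b_j$, where the $F_j$ are marked and satisfy the hypotheses of Lemma \ref{balanced}. We restrict $r$ to $[X^{9/10},4X]$, which changes nothing for $n\in[X/2,4X]$.

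Let $f^\sharp$ be obtained from $f^*$ by replacing each $b_j$ by $\pi_jb$. For any two pieces we can choose disjoint sets of $K$ marked bands. Lemmas \ref{corr} and \ref{balanced}, used with the shifts $\nu$ and $-\nu$, give
\[
\E_{\mathcal I}f^*(n)f^*(n+\nu)=\E_{\mathcal I}f^\sharp(n)f^\sharp(n+\nu)+O(L^{-3A})\qquad(0<|\nu|\le L^A).
\]

Fix $x_0\in\mathcal I$ and replace $\pi_j(n/d)$ by $\pi_j(x_0/d)$. This turns $f^\sharp$ into a function $\phi\in[0,1]$ of $d$ alone, with mean error $O(L^{4-B})$. By the fundamental lemma in dimension two, the $z$-smooth parts of $n$ and $n+\nu$ have the same joint law as for a Haar random $n\in\prod_{p\le z}\mathbb Z_p$, up to a negligible error in total variation. On this group $\phi$ is invariant under units, so it expands in the Ramanujan sums $c_q$. Its correlation is
\[
\sum_q\frac{\langle\phi,c_q\rangle^2}{\varphi(q)^2}c_q(\nu).
\]
Since $|c_q(\nu)|\le|\nu|$, Bessel's inequality bounds the terms with $q>L^{5A}$ by $O(L^{-3A})$. For the other $q$ we have $c_q(n)=c_q(d)$. So the second part of Lemma \ref{balanced} gives $\langle\phi,c_q\rangle=\E_{\mathcal I}f^*c_q+O(qL^{4-B})$. Hence
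\[
\E_{\mathcal I}f^*(n)f^*(n+\nu)=\sum_{q\le L^{5A}}\frac{(\E_{\mathcal I}f^*c_q)^2}{\varphi(q)^2}c_q(\nu)+O(L^{-3A}).
\]

Multiply by $h-|\nu|$ and sum over $0<|\nu|<h$. The term $q=1$ gives $(h^2-h)(\E_{\mathcal I}f^*)^2$. For $q>1$ we have
\[
0\le\sum_{|\nu|<h}(h-|\nu|)c_q(\nu)\le\sum_{a=1}^{q-1}\Big|\sum_{1\le t\le h}e(at/q)\Big|^2\le qh,
\]
and the term $\nu=0$ is also at most $qh$. Moreover $|\E_{\mathcal I}f^*c_q|\le d_2(q)\mu$. These $q$ therefore contribute $O(h\mu^2\ell^4)$. Expanding the square in the proposition completes the proof.
\end{proof}

\section{Proof of the Poisson law}\label{secpoisson}

The notation of Section \ref{secvar} is no longer in force. Fix classes $\mathcal C_0,\dots,\mathcal C_r$, not necessarily distinct, with union $\mathcal C$. Let $\lambda_0$ be the mean attached to $\mathcal C_0$. For an interval $I$, let $F_r(I)$ count the tuples of distinct integers $n_i\in\mathcal C_i\cap I$ with $1\le i\le r$. Define $F_{r+1}(I)$ in the same way with $0\le i\le r$. By the method of factorial moments, it suffices to prove that, for $r\ge1$,
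\begin{equation}\label{recur}
\E F_{r+1}((x,x+h])=\lambda_0\E F_r((x,x+h])+o(1).
\end{equation}
Implied constants may depend on $\alpha$, $r$ and the classes. We fix $X'\in[X,2X]$ and write $I_y=(y,(1+h/X')y]$.

\subsection{A sieve bound}
Let $y_i=\exp(e^i)$, and call the primes in $(y_{i-1},y_i]$ the \emph{$i$th group}. Let $G$ be a large multiple of $4$, independent of $X$. Let $\mathcal C^*$ consist of those $n\in\mathcal C$ that have, for each integer $i\in[G,3\log\ell]$, at most $C_0i$ distinct prime factors outside $(y_i,X^{e^{-i}}]$. We call the members of $\mathcal C^*$ \emph{points}.

Give each prime factor outside this range the weight $2$. The Hardy--Ramanujan argument bounds the weighted number of $n\le4X$ with $\omega(n)=j=m+O(1)$ by
\[
O\Big(\frac XL\,\frac{(\ell+2i+O(1))^{j-1}}{(j-1)!}\Big)=X\delta_me^{O(i)}.
\]
So we can fix $C_0$ such that $\mathcal C\setminus\mathcal C^*$ has $O(e^{-G}X\delta_m)$ members up to $4X$.

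\begin{lemma}\label{sieve}
There is a constant $\kappa\ge1$, independent of $G$, with the following property. Fix $u\ge1$ and $y_{3G}$-smooth integers $D_i,b_i$ for $1\le i\le u$. Let $N$ be uniform on an interval of length $\gg X$ on which all $N/D_i$ lie in $[X,3X]$. For large $X$, the expected number of tuples such that $n_i\in\mathcal C^*\cap I_{N/D_i}$, $b_i\mid n_i$ and the $D_in_i$ are distinct is at most
\[
\frac{(ue^G)^{\kappa u}}{b_1\cdots b_u}.
\]
If all $D_i=b_i=1$ and $\mathcal C^*$ is replaced by $\mathcal C$, it is $O_u(1)$.
\end{lemma}

\begin{proof}
Let $w=y_{i_0}$ with $i_0=3G+\lceil2\log u\rceil$. For the last assertion we take $G$ to be a constant. Write $D_in_i=n+h_i$, where $h_1=0$ and the $h_i$ are distinct and $\ll h\min_jD_j$. Fix the $h_i$ and the class of $n$ modulo $\prod D_ib_i$. The conditions $D_ib_i\mid n+h_i$ hold for a proportion $(1+o(1))/\prod D_ib_i$ of these choices. Since $h\delta_m\ll1$, it suffices to show that the proportion of $n$ satisfying the remaining conditions is on average at most $((ue^G)^{O(1)}\delta_m)^u$, or $O_u(\delta_m^u)$ for the last assertion.

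We use the decomposition of Erd\H os and Shiu \cite{Shiu}. Put $Y=X^{1/(10u)}$. List the prime factors of $n+h_i$ above $w$ in increasing order, with multiplicity. Let $s_i$ be the longest initial product not exceeding $Y$. Define $\nu_i\ge2$ by requiring the next prime to lie in $(Y^{1/(\nu_i+1)},Y^{1/\nu_i}]$, and put $\nu_i=1$ if there is no such value. Then $s_i$ is $Y^{1/\nu_i}$-smooth and $s_i\ge Y^{1-1/\nu_i}$. By Rankin's trick, the $n$ with some $\nu_i>\ell^2$ have density smaller than any power of $1/L$, and we discard them. We have $\omega(s_i)\ge m-e_i$, where
\[
e_i\ll G+\log(u\nu_i)\ \text{ for }\mathcal C^*,\qquad e_i\ll w+u\nu_i\ \text{ for }\mathcal C.
\]

Let $\mathfrak D=\prod_{i<j}(h_i-h_j)$. The integer $(n+h_i)/s_i$ has no prime factor in $(w,Y^{1/(\nu_i+1)}]$. We apply the upper bound sieve \cite[Lemma 6.3]{IK} in dimension $u$ with level $X^{1/2}$. It bounds the proportion of $n$ with given $s_i$ and $\nu_i$ by
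\[
\frac{e^{O(u)}}{[s_1,\dots,s_u]}\prod_{i\le u}\frac{u\nu_i\log w}L\prod_{\substack{p\mid\mathfrak Ds_1\cdots s_u\\ p>w}}\Big(1-\frac up\Big)^{-1}.
\]
Insert the factors $e^{-\lambda(\nu_i-1)}s_i^{\sigma_i}\ge1$, where $\sigma_i=\lambda\nu_i/\log Y$ and $\lambda\ge1$ is fixed. Write $s_i=s_i's_i''$, where $s_i'$ contains the primes dividing $\mathfrak D$. The $s_i''$ are pairwise coprime, and the sum over $s_i''$ is at most
\[
\sum_{j\ge m-e_i-\omega(s_i')}\frac{(\ell+O_\lambda(1))^j}{j!}\ll_\lambda L\delta_m(2\alpha)^{e_i+\omega(s_i')}.
\]
The sums over the $s_i'$ then give at most $\prod_{p\mid\mathfrak D,\,p>w}(1+e^{O(u)}/p)$. This product has mean $O(1)$ over the $h_i$ in fixed residue classes modulo $\prod D_ib_i$. To see this, apply H\"older's inequality over the pairs $i<j$ and use $w\ge\exp(u^2e^{3G})$.

It remains to sum $u\nu_i(\log w)e^{-\lambda(\nu_i-1)}(2\alpha)^{e_i}$ over $\nu_i$. For $\mathcal C^*$ take $\lambda=1$, which gives $(ue^G)^{O(1)}$. For $\mathcal C$ take $\lambda$ large in terms of $u$.
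\end{proof}

In particular, all moments of the number of members of $\mathcal C$ in a random interval of length $O(h)$ are bounded. So an event of probability $\delta$ contributes $O(\sqrt\delta)$ to each of the counts below. We use this without further mention.

Fix a small $\eps>0$. From now on $x$ is real, with density proportional to $x^{-2}$ on $[X',e^\eps X']$. The symbol $o(1)$ refers to the limit $X\to\infty$ followed by $G\to\infty$. We shall prove that
\begin{equation}\label{recur2}
\E F_{r+1}(I_x)=\lambda_0\E F_r(I_x)+O(\eps^{1/4})+o(1).
\end{equation}
Cutting $[X,2X]$ into such ranges and letting $\eps\to0$ then gives \eqref{recur}.

\subsection{Families of dilated intervals}
Let $J$ be a large constant, independent of $\eps$, and let $K$ be large in terms of $J$ and $\eps$. Put $\varpi=e^{-\alpha}\alpha^K/K!$ and $t_0=\lceil1/(\eps\varpi)\rceil$. In each group $i$ with $G<i\le2G+t_0$, choose $J$ \emph{auxiliary primes} with weights $1/p$, independently of each other and of $x$.

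We use \emph{levels} $t=0,\dots,t_0$, and put $s=2G+t$. At level $0$, let $D$ be the product of the auxiliary primes in the groups $G<i\le s$. At level $t\ge1$ do the same, but use only the first auxiliary prime of group $s$. Let $\mathcal D$ be the set of possible values of $D$, so that $|\mathcal D|\le\exp(2Je^s)$. Put
\[
N=xD,\qquad \mathcal D_N=\{D'\in\mathcal D:X'\le N/D'\le e^\eps X'\}.
\]
We call $I_{N/D'}$ the \emph{cell} $D'$.

The joint density of $N$ and the primes making up $D$ is proportional to $N^{-2}\1_{D\in\mathcal D_N}$. Hence, given $\mathcal D_N$, the variable $N$ is independent of the auxiliary primes. Its density is within a factor $2$ of the uniform density on an interval of length $\gg X$. All squarefree members of $\mathcal D_N$ have the same conditional probability, which we call $1/Z$. Clearly $Z\le|\mathcal D|$.

Let $n$ be a point in the cell $D'$, and let $a$ be its part in the groups $G<i\le s$. We call $D'n\in I_N$ its \emph{particle} and $E=D'a$ its \emph{label}. Write $\omega_i$ for the number of primes of $a$ in group $i$. We have $\sum\omega_i\le3C_0G$, so there are $\exp(o(e^{3G}))$ possible labels. Let $\Delta(E)$ be the number of divisors of $E$ in $\mathcal D$, and let $\sh(E)$ be the set of those in $\mathcal D_N$.

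If $E$ is squarefree, the particle gives a point of the same class in \emph{every} cell of $\sh(E)$. Indeed, exchanging primes within a group preserves the class and the conditions defining $\mathcal C^*$.

Let $\gamma=\E\log\binom{J+\xi}{J}$, where $\xi$ is Poisson of mean $\alpha$. Given $\mathcal D_N$, call $E$ \emph{regular} if it is squarefree, at least $G/2$ of the $\omega_i$ are positive, and
\[
e^{(\gamma-4)G}\le|\sh(E)|\le\Delta(E)\le e^{(\gamma+1)G}.
\]
At level $t\ge1$, call $D'\in\sh(E)$ \emph{spread} if, for all $G\le i<s$,
\begin{equation}\label{spread}
\#\{D''\in\sh(E):D''\text{ and }D'\text{ agree in all groups above }i\}\le\frac{C_1e^{i-s}}K|\sh(E)|.
\end{equation}

\begin{lemma}\label{labels}
At each level, the expected number of points in $I_x$ with an irregular label is $o(1)$. There is $C_1=C_1(J,\eps)$, independent of $K$ and $t$, such that for $t\ge1$ the expected number of points in $I_x$ with $\omega_s=K$ and $D$ not spread is $O(\eps^4\varpi)+o(1)$.
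\end{lemma}

\begin{proof}
Normalise the expected counting measure of the points in $I_x$ to be a probability measure. By Lemma \ref{local}, the following description holds up to $o(1)$ in total variation. The integer $a$ is independent of $x$ and $D$. The $\omega_i$ are independent Poisson variables of mean $\alpha$. Given the $\omega_i$, the primes of $a$ are independent with weights $1/p$, and $E$ is squarefree. Given $E$, the divisor $D$ is uniform among its $\Delta(E)$ possibilities.

Cut the range of $\log D$, which has length $O(Je^s)$, into intervals of length $\eps\delta$. With probability $1-O(\delta)$, the interval containing $\log D$ accounts for at least $\eps\delta^2\Delta(E)/(Je^s)$ of the divisors. With probability $1-O(\delta)$, the value $\log x$ is at distance at least $\eps\delta$ from the ends of its range. Hence, with probability $1-O(\delta)$,
\begin{equation}\label{shadow}
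|\sh(E)|\ge\eps\delta^2\Delta(E)/(Je^s).
\end{equation}
Since $1-e^{-\alpha}>0.6$, the first assertion now follows from the law of large numbers.

Condition on $\omega_s=K$, and let $\Delta_g$ be the factor of $\Delta(E)$ coming from the groups above $g$. By Chernoff's bound, with probability at least $1-\eps^4$ the following holds for all $G\le g<s$: at least $(s-g)/2-O_\eps(1)$ of the $\omega_i$ with $g<i<s$ are positive. Taking $J\ge e^{12}$, we then have $\Delta_g\gg_\eps Ke^{6(s-g)}$. Fix such $\omega_i$, and let $\widetilde D$ be a uniformly random divisor of $E$ in $\mathcal D$.

Suppose that $g$ is the highest group in which $D$ and $\widetilde D$ differ. Then the condition $|\log(\widetilde D/D)|\le1$ confines one prime of group $g$ to an interval $[P,e^2P]$ determined by the other primes. This has probability $O(e^{-g})$. So the probability that this condition holds and that $D,\widetilde D$ agree above $i$ is
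\[
\ll\frac1{\Delta_G}+\sum_{G<g\le i}\frac{e^{-g}}{\Delta_g}\ll_\eps\frac{e^{-s}e^{-2(s-i)}}K.
\]
Combine this with \eqref{shadow} for $\delta=\eps^4$. By Markov's inequality, the remaining probability that \eqref{spread} fails at $i$ is $O_\eps(e^{i-s}/C_1)$. Summing over $i$ proves the second assertion.
\end{proof}

\subsection{A sparse sample does not predict prime factors}
Declare each integer \emph{sampled} with probability $\mathsf p=e^{-11G}$, independently of everything else. At level $0$, let $T_0(N)$ consist of $\mathcal D_N$ and the multiset of pairs (label, class) of the sampled particles with regular labels. At level $t$, let $T_t$ be the family of all $T_0(N/D_1)$, where $D_1$ ranges over the possible parts of $D$ above group $2G$. This family determines $\mathcal D_N$ at level $t$.

Let $\mathcal F_t$ be the $\sigma$-algebra generated by $T_t$ and all the auxiliary primes. Then $\mathcal F_0\subset\dots\subset\mathcal F_{t_0}$.

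For fixed $D'$ and $a$, let $\mathcal E(D',a)$ be the event that the cell $D'$ contains a point not coprime to $a$. Put $c_t(D',a)=\Prob(\mathcal E(D',a)\mid T_t)$.

\begin{lemma}\label{predict}
For $1\le t\le t_0$, the expected sum of $c_t(D,a)$ over the points of $I_x$ with $\omega_s=K$ is $O(\eps^4\varpi)+o(1)$.
\end{lemma}

\begin{proof}
We condition on $\mathcal D_N$ and consider only regular labels with $\omega_s=K$. Put $\Lambda=e^s$ and $K'=\eps^4K/(3C_1)$. For a fixed label $E$, which need not occur, define
\[
Y(E)=\frac1{|\sh(E)|}\#\{D'\in\sh(E):D'\text{ is spread and }\mathcal E(D',E/D')\text{ holds}\}.
\]
We first show that
\begin{equation}\label{largedev}
\Prob(Y(E)\ge\eps^4)\le e^{-K'\Lambda/2}.
\end{equation}

Suppose that a particle $D'n$ witnesses the event for $D'$, and put $b=(n,E/D')>1$. Any other cell that it witnesses divides $(D'n,E)=D'b$. If the largest prime of $b$ is in a group $i<s$, all these cells agree with $D'$ above $i$, and $\log b\ge e^{i-1}$. If $b$ has $j\ge1$ primes in group $s$, there are $j+1$ possibilities for the top prime of such a cell, and $\log b\ge je^{s-1}$. In both cases \eqref{spread} shows that the particle contributes at most $3C_1\log b/(K\Lambda)$ to $Y(E)$.

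Thus $Y(E)\ge\eps^4$ implies that there are $u\le e^{3G}$ distinct particles with $b_1\cdots b_u\ge e^{K'\Lambda}$. Each $b_i$ exceeds $y_G$, and there are at most $3^{\omega(E)}=e^{O(G)}$ choices for each pair $(D_i',b_i)$. By Lemma \ref{sieve}, the probability is at most
\[
e^{-K'\Lambda/2}\sum_{u\ge1}\big(e^{O(G)}y_G^{-1/2}\big)^u.
\]
This proves \eqref{largedev}.

Let $\mathcal B(T_t)$ be the set of labels with $\E(Y(E)\mid T_t)\ge2\eps^4$. Given the particle and $T_t$, the cell $D$ is uniform on $\sh(E)$. So the points with $D$ spread and $E\notin\mathcal B(T_t)$ contribute at most $2\eps^4$ times the expected number of points with $\omega_s=K$. On average over $\mathcal D_N$ this is $O(\eps^4\varpi)$. By Lemma \ref{labels}, it remains to show that the expected number of points in $I_x$ with a label in $\mathcal B(T_t)$ is $o(1)$.

Choose $D_E\in\sh(E)$ for each label, and give $E$ the weight $D_E/E$. The total weight is at most $|\mathcal D|e^{O(G)}\le e^{3J\Lambda}$. By \eqref{largedev}, each label lies in $\mathcal B(T_t)$ with probability at most $\eps^{-4}e^{-K'\Lambda/2}$. Hence, for large $K$, the weight of $\mathcal B(T_t)$ is at most $e^{-K'\Lambda/3}$ with probability $1-o(1)$.

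Put $u=\lceil Ze^{-(\gamma+2)G}\rceil$. Each regular particle of level $0$ accounts for points in at least $e^{(\gamma-4)G}$ cells. There are $O_{J,t}(Z)$ cells whose part in the groups up to $2G$ is squarefree, and each has $O(1)$ points on average. So $T_t$ has $O_{J,t}(ue^{-5G})$ entries on average, and at most $ue^{-4G}$ entries with probability $1-o(1)$. Each entry has fewer than $\exp(e^{3G})$ possible values. There are therefore at most $e^u$ such values of $T_t$.

For a fixed set of labels of weight at most $e^{-K'\Lambda/3}$, Lemma \ref{sieve} bounds the probability that at least $u$ particles have labels in it by
\[
2\big((ue^G)^\kappa e^{-K'\Lambda/3}\big)^u\le e^{-u\Lambda}.
\]
Here we used that $u\le e^{2J\Lambda}$ and that $K$ is large. By the union bound, with probability $1-o(1)$ fewer than $u$ particles have labels in $\mathcal B(T_t)$. On average over $D$, they give at most $(u-1)e^{(\gamma+1)G}/Z\le e^{-G}$ points in $I_x$.
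\end{proof}

For a prime $q\in(y_G,y_{2G}]$, let $\iota_q(x)$ indicate that $I_x$ contains a point divisible by $q$. Put $\beta_t(q)=\E(\iota_q\mid\mathcal F_t)$.

\begin{lemma}\label{overlap}
We have $G^{-1}\sum_q\E\beta_0(q)^2\ll\eps+o(1)$.
\end{lemma}

\begin{proof}
The sum equals $\sum_q\E\iota_q\beta_0(q)$, and $\sum_q\E\iota_q\ll G$. So the part with $\beta_0(q)<\eps$ is $O(\eps G)$. Stopping the martingale $\beta_t(q)$ when it first falls below $\eps^2$, we get
\[
\E\,\iota_q\1_{\beta_0(q)\ge\eps}\1_{\min_t\beta_t(q)<\eps^2}\le\eps^2\,\Prob(\beta_0(q)\ge\eps)\le\eps\,\E\iota_q.
\]
If $q\mid a$, then $\beta_t(q)\le c_t(D,a)$. The rest of the sum is therefore $O(G)$ times the expected number of points with $c_t(D,a)\ge\eps^2$ at every level $t\ge1$.

The points for which $\omega_s\ne K$ at all these levels have expected number $O((1-\varpi)^{t_0})+o(1)=O(\eps)+o(1)$. By Lemma \ref{predict}, the others have expected number $O(t_0\eps^2\varpi)+o(1)=O(\eps)+o(1)$.
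\end{proof}

\subsection{Reduction to the pair correlation}

\begin{proof}[Proof of Proposition \ref{poisson}]
We work at level $0$. Let $x'$ be a conditionally independent copy of $x$ given $\mathcal F_0$, and put $N'=x'D$. Write $U(x)=\#(\mathcal C_0\cap I_x)$. We claim that
\begin{equation}\label{replica}
\E F_{r+1}(I_x)=\E\,U(x')F_r(I_x)+O(\sqrt\eps)+o(1).
\end{equation}

Call two labels $E,E'$ with a common cell $D'$ \emph{close} if $E/D'$ and $E'/D'$ share at least $G/4$ primes. This does not depend on $D'$. Let $E$ be a regular label. In each cell of $\sh(E)$, count the tuples as in $F_r$ whose members are points with regular labels not close to $E$. Let $\Gamma(E)$ be the average of these counts. Let $\Gamma'(E)$ be $\mathsf p^{-r}$ times the same average formed from sampled particles only. Then $\Gamma'(E)$ is determined by $T_0(N)$, and its mean over the sampling is $\Gamma(E)$.

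Put $M=e^{5\kappa G}$. Lemma \ref{sieve} with $u=\lfloor e^{3G}\rfloor$ shows that, outside an event of probability $O(\exp(-e^G))$, no cell has more than $M$ points. Fix such an $N$.

Suppose that a regular label $E'$ shares a cell with $E$ but is not close to it. Then in at least $G/4$ groups, $E$ has a prime not dividing $E'$. The proportion of divisors of $E$ in $\mathcal D$ that omit a given prime of group $i$ is $\omega_i/(J+\omega_i)$. By the inequality of arithmetic and geometric means, $E'$ meets at most a proportion
\[
\vartheta=e^{5G}(12C_0/J)^{G/4}
\]
of $\sh(E)$. These proportions sum to at most $M$ over the particles.

Changing whether one particle is sampled changes $\Gamma'(E)$ by at most $r(M/\mathsf p)^r$ times its proportion. For large $J$, the squares of these changes therefore sum to at most
\[
r^2(M/\mathsf p)^{2r}M\vartheta\le e^{-5G}.
\]
We apply the bounded differences inequality \cite{McD} and take a union bound over the labels. Outside an event of probability $O(\exp(-e^G))$, this gives
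\begin{equation}\label{uniform}
|\Gamma'(E)-\Gamma(E)|\le1/G\qquad\text{for all regular }E.
\end{equation}
The exceptional event contributes $O(\mathsf p^{-r}\exp(-e^G/2))=o(1)$ below.

Consider the sum of $|\sh(E)|\Gamma'(E)/Z$ over the regular particles of class $\mathcal C_0$ in $I_N$. Its expectation is unchanged if we sum over those in $I_{N'}$ instead, because $\Gamma'$ is determined by $T_0(N)$. By \eqref{uniform}, we may replace $\Gamma'$ by $\Gamma$ in both sums at a cost $o(1)$. The first expectation then counts tuples in $I_x$ in which no $n_i$ with $i\ge1$ is close to $n_0$. The second counts the same kind of tuples with $n_0\in I_{x'}$.

A regular label is close to itself, so the first count involves distinct integers. Members of $\mathcal C$ that are not regular points contribute $o(1)$, by Lemma \ref{labels} and the choice of $C_0$. By Lemma \ref{sieve}, two distinct points of $I_x$ share a prime in $(y_G,y_{2G}]$ with probability at most $e^{O(G)}/y_G=o(1)$. Finally, a point of $I_{x'}$ can be close to a point of $I_x$ only if $\sum_q\iota_q(x)\iota_q(x')\ge G/4$. By Lemma \ref{overlap}, this has probability $O(\eps)+o(1)$. This proves \eqref{replica}.

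Let $W=\E(U(x)\mid\mathcal F_0)$. The same argument, applied to pairs from $\mathcal C_0$, gives
\[
\E W^2=\E\,U(x')U(x)=\E\,U(x)(U(x)-1)+O(\sqrt\eps)+o(1).
\]
Apply Proposition \ref{variance} to $f=\1_{\mathcal C_0}$, with length $\lceil e^\eps h\rceil+1$. By \eqref{SD} and Rankin's trick we may take $\mu=\delta_mL^{o(1)}$, so the error term is $o(1)$. By Lemma \ref{atypical} with exponent $\kappa=\alpha$, the atypical members of $\mathcal C_0$ have density $o(\delta_m)$. Hence $\E\,U(U-1)\le\lambda_0^2+O(\eps)+o(1)$.

Since $\E W=\lambda_0+O(\eps)+o(1)$, it follows that $\E(W-\lambda_0)^2\ll\sqrt\eps+o(1)$. The main term in \eqref{replica} is $\E\,WF_r(I_x)$. So Cauchy's inequality gives \eqref{recur2}, and the proposition follows.
\end{proof}

\end{document}
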